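\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\res}{\varphi_{\mathrm{res}}}
\newcommand{\hypothesis}[2]{\begin{itemize}\item[\textrm{(#1)}] #2\end{itemize}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Van Hove limits for long interactions]{Repeated Interaction Quantum Systems: van Hove Limits for Arbitrarily Long Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A repeated interaction system with coupling strength $\lambda$ and interaction time $\tau$ has three perturbative regimes. Attal--Joye and Vargas obtained van Hove limits in two of them. We treat the third, $\tau\to\infty$ with $\lambda^2\tau\to0$, and go beyond it. An integrable two-point function gives the limit for $\lambda\tau\to0$. At thermal equilibrium, one fourth moment bound extends it to $\lambda^2\tau\to0$. Both ranges are optimal, and the second fails without the KMS condition. If the correlations are asymptotically Gaussian, with no uniformity in their order, no relation between $\lambda$ and $\tau$ is needed. The small system may be of any von Neumann type, and in every regime the averaging condition that we use is necessary as well as sufficient. For finite systems we also deduce the existence of an asymptotic state close to the Gibbs state.
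\end{abstract}

\maketitle

\section{Introduction}

In a repeated interaction system, a small system meets the identical elements of an infinite chain one after another. Each element arrives in the same thermal state, interacts for a time $\tau$ with strength $\lambda$, and leaves. See \cite{BJM2} for a survey. A van Hove limit describes the slow effect of many weak interactions, once the free motion has been removed.

For finite systems, Attal and Joye \cite{AJ} found this limit when $\lambda\to0$ at fixed $\tau$, and when $\tau\to0$, $\lambda^2\tau\to0$. Vargas \cite{V} extended both results to von Neumann algebras. He assumes a parity condition and the existence of a spectral average. He also needs a gap in the spectrum of the free evolution in the first regime, and norm continuity in the second. He identifies a third regime, $\tau\to\infty$ with $\lambda^2\tau\to0$, and leaves it open. The difficulty is that the Dyson series of one interaction is controlled in norm by $\lambda\tau$, which may now diverge.

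The endpoint $\tau=\infty$ is the weak coupling limit of Davies \cite{D}, proved by him for a free Fermi reservoir. Extensions to other reservoirs are due to Facchi, Ligab\`o and Yuasa \cite{FLY} and to Reese \cite{R}. These proofs sum a perturbation series, so they need bounds on the $n$-point functions with controlled growth in $n$. Long interactions with specially designed chain elements and switching functions also occur in recent work on Gibbs state preparation \cite{CDZ,SSA}.

This article has three aims.
\begin{itemize}
\item To obtain the van Hove limit in the whole third regime from two- and four-point functions alone, and for all large $\tau$ from a qualitative condition on the higher ones. This is our main result, Theorem \ref{main}.
\item To show that the ranges in that theorem cannot be enlarged (Section \ref{examples}).
\item To replace the hypotheses of \cite{V} in the first two regimes by necessary and sufficient conditions (Theorem \ref{short}).
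\end{itemize}

The main tool is Proposition \ref{core}. In a KMS state, if the second Dyson term is $O(\lambda^2t)$ in mean square, then so is the sum of all terms from the second on, for all $\lambda$ and $t$. The dyadic decomposition in its proof is the sewing argument of rough path theory \cite{L,FPM,FS}. Moment bounds on iterated integrals are used in a similar way in classical homogenization \cite{KM,CFK}, and noncommutative rough paths appear in \cite{DS}. What we add is a way to close the estimate with four moments, using unitarity and the KMS condition.

\section{Mathematical setup}

We use the model of \cite{V}. Let $M_S$ and $M_E$ be von Neumann algebras with $*$-weakly continuous automorphism groups $\alpha_S^t=\e^{t\delta_S}$ and $\alpha_E^t$. Put $M=M_S\otimes M_E$ and $\alpha^t=\alpha_S^t\otimes\alpha_E^t=\e^{t\delta}$. The chain elements are in a faithful normal $\beta$-KMS state $\omega_E$, where $\beta\in\R$; for $\beta=0$ this means an invariant trace. Let $\E=\mathrm{id}\otimes\,\omega_E:M\to M_S$. Given $v=v^*\in M$ and $\lambda>0$, the dynamics of the small system is
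\[
\res^{n\tau+t}=T^n\,\E\,\e^{t(\delta+\ii\lambda[v,\cdot])}\big|_{M_S}\quad(0\le t<\tau),
\qquad T=\E\,\e^{\tau(\delta+\ii\lambda[v,\cdot])}\big|_{M_S}.
\]

Write $v_t=\alpha^t(v)$. For an interval $I$, define
\begin{gather*}
D_n(I)=\int_{t_1<\dots<t_n,\ t_j\in I}v_{t_1}\cdots v_{t_n}\,dt,\qquad X_n(I)=(\ii\lambda)^nD_n(I),\\
U(I)=\sum_{n\ge0}X_n(I),\qquad R_n(I)=\sum_{k\ge n}X_k(I).
\end{gather*}
An argument $t$ will stand for $[0,t]$. The operator $U(I)$ is unitary, and $U(I\cup I')=U(I)U(I')$ when $I'$ starts where $I$ ends. Also $\norm{R_n(I)}\le(\lambda|I|\norm v)^n/n!$. Translating $I$ amounts to applying $\alpha^t$.

On $M_S$ we define
\begin{gather*}
\Phi(I)x=\E\bigl(U(I)xU(I)^*\bigr),\qquad \Gamma(u,u')x=\E[v_u,[v_{u'},x]],\\
L(t)x=-\iint_{0<u<u'<t}\Gamma(u,u')x\,du\,du'=\E\bigl(D_1(t)xD_1(t)-D_2(t)x-xD_2(t)^*\bigr).
\end{gather*}
If the multiples of $\tau$ cut $I$ into $I_0,\dots,I_n$, in this order, put $W(I)=\Phi(I_0)\cdots\Phi(I_n)$. This is a contraction, and
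\[
W(t)=\res^t\,\alpha_S^{-t}.
\]

Throughout the article we assume:
\hypothesis{H1}{$\E v=0$.}
This follows from the parity condition of \cite{V}. The remaining hypotheses are used only where stated.
\hypothesis{H2}{$t\mapsto\sup\{\norm{\E(vxv_t)}:x\in M_S,\ \norm x\le1\}$ is integrable on $\R$.}
\hypothesis{H4}{$\norm{\E(D_2(t)^*D_2(t)+D_2(t)D_2(t)^*)}\le Ct^2$ for all $t\ge0$.}
\hypothesis{H$\infty$}{$v=\sum_ia_i\otimes b_i$ is a finite sum with self-adjoint factors. The functions $C_{ij}(t)=\omega_E(b_i\alpha_E^t(b_j))$ are integrable. There is $q\in[-1,1]$ such that, for each fixed $n$ and $i_1,\dots,i_n$, as $t\to\infty$,
\[
\int_{[0,t]^n}\Bigl|\omega_E\Bigl(\prod_{k=1}^n\alpha_E^{t_k}(b_{i_k})\Bigr)-\sum_\pi q^{\mathrm{cr}(\pi)}\!\!\prod_{(k<l)\in\pi}\!\!C_{i_ki_l}(t_l-t_k)\Bigr|=o(t^{n/2}).
\]
Here $\pi$ runs over the pairings of $\{1,\dots,n\}$, and $\mathrm{cr}(\pi)$ counts crossings.}
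\hypothesis{KMS}{$\alpha_S$ has a faithful normal $\beta$-KMS state $\omega_S$.}

\begin{remark}
Suppose that $\omega_E(b_i)=0$ and that each truncated correlation function of the $b_i$ is integrable in the time differences. Then (H$\infty$) holds with $q=1$. Indeed, a partition into $p$ blocks contributes $O(t^p)$, and $p<n/2$ for a partition without singletons that is not a pairing. Nothing is required of the size of these integrals as $n$ grows. Free Fermi fields with integrable two-point functions satisfy (H$\infty$) with $q=-1$. Hypothesis (H$\infty$), even restricted to $n\le4$, implies (H2) and (H4).

Hypothesis (KMS) places no restriction on the initial state. It is automatic if $\dim M_S<\infty$. It also holds for $M_S=B(\mathcal H)$ when the Hamiltonian $h_S$ satisfies $\operatorname{Tr}\e^{-\beta h_S}<\infty$.
\end{remark}

Expanding $(1+R_1)x(1+R_1)^*$ and using (H1), we find
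\begin{equation}\label{error}
(\Phi-1-\lambda^2L)x=\E\bigl(R_3x+xR_3^*+R_2xR_1^*+X_1xR_2^*\bigr).
\end{equation}
Our first estimate bounds this error relative to the variance of $D_1$.

\begin{proposition}\label{relative}
Let $\sigma(t)^2=\sup_{u\le t}\norm{\E(D_1(u)^2)}$. If $\theta=\lambda t\norm v\le1$, then
\[
\norm{\Phi(t)-1-\lambda^2L(t)}\le7\theta\lambda^2\sigma(t)^2 .
\]
\end{proposition}
\begin{proof}
The norm $\norm y_\E=\norm{\E(yy^*)}^{1/2}$ satisfies $\norm{yz}_\E\le\norm y_\E\norm z$ and $\norm{\E(yz^*)}\le\norm y_\E\norm z_\E$. Singling out the second time in each Dyson term, or the last but one, gives
\[
R_2(t)=\ii\lambda\int_0^tX_1(u)v_uU([u,t])\,du,\qquad
R_3(t)=\ii\lambda\int_0^tR_1(u)v_uX_1([u,t])\,du.
\]
Hence $\norm{R_2(u)}_\E\le\theta\lambda\sigma(t)$ and $\norm{R_1(u)}_\E\le2\lambda\sigma(t)$ for $u\le t$. It follows that $\norm{\E R_3(t)}\le2\theta\lambda^2\sigma(t)^2$. Insert these bounds in \eqref{error}.
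\end{proof}

\section{Van Hove limit}

We write $\rho F$ for $\rho\circ F$. Unless we say otherwise, convergence $F_k\to F$ of operators on $M_S$ means that $\norm{\rho F_k-\rho F}\to0$ for every $\rho\in(M_S)_*$. For a bounded normal operator $G$ on $M_S$, put
\[
G(u)=\alpha_S^uG\alpha_S^{-u},\qquad G^\natural=\lim_{t\to\infty}\frac1t\int_0^tG(u)\,du,
\]
when the limit exists.

\begin{remark}\label{purepoint}
Suppose that the eigenvectors of $\alpha_S$ are total in $(M_S)_*$, as they are for $B(\mathcal H)$ with a pure point Hamiltonian. Then $G^\natural$ always exists. For an eigenvector $\rho$ we have $\rho G(u)=\e^{\ii\nu u}(\rho G)\alpha_S^{-u}$, and it suffices to approximate $\rho G$ by sums of eigenvectors. The same holds for averages over $u\in\tau\N$.
\end{remark}

\subsection{Two preliminary results}

Let $B(u)$, $u\ge0$, be normal operators on $M_S$ with $\norm{B(u)}\le b$, piecewise continuous in $u$. Their time-ordered exponential is
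\[
V_\eps(I)=\sum_{n\ge0}\eps^n\int_{u_1<\dots<u_n,\ u_j\in I}B(u_1)\cdots B(u_n)\,du .
\]
For $B(u)=G(u)$ we have $V_\eps(t)=\e^{t(\delta_S+\eps G)}\alpha_S^{-t}$. The sufficiency in the next lemma is essentially Davies' averaging theorem \cite{D}. Related product formulas are in \cite{B,BFGP}.

\begin{lemma}\label{averaging}
The operators $V_\eps(s/\eps)$ converge as $\eps\to0$, for every $s$, if and only if $\bar B=\lim_{t\to\infty}t^{-1}\int_0^tB(u)\,du$ exists. The limit is then $\e^{s\bar B}$, locally uniformly in $s$. The same is true for convergence in operator norm, and for pointwise norm convergence on $M_S$.
\end{lemma}
\begin{proof}
If $\eps|I|=h$, then
\begin{equation}\label{block}
\Bigl\|V_\eps(I)-1-\eps\int_IB\Bigr\|\le b^2h^2\e^{bh}.
\end{equation}
Suppose that $V_\eps(h/\eps)$ converges. Taking $\eps=h/t$, we see that the means $t^{-1}\int_0^tB$ are within $b^2h\e^{bh}$ of a convergent family. As $h$ is arbitrary, they are Cauchy.

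Conversely, cut $[0,s/\eps]$ into $m$ equal intervals. On each of them $\eps\int B\to s\bar B/m$. By \eqref{block}, $V_\eps(s/\eps)$ is within $O(1/m)$ in norm of a product which converges to $(1+s\bar B/m)^m$. Let $m\to\infty$. Local uniformity follows from equicontinuity in $s$.
\end{proof}

Several of our estimates hold only on a dense class of functionals. Suppose that $\alpha_S$ has a faithful normal invariant state $\omega_S$. We then represent $M$ in the GNS space of $\omega=\omega_S\otimes\omega_E$, with cyclic and separating vector $\Omega=\Omega_S\otimes\Omega_E$, and put
\[
\D=\{\langle\Omega_S,\,\cdot\;c\,\Omega_S\rangle:c\in M_S',\ \norm c\le1\},\qquad
\norm F_\D=\sup_{\psi\in\D}\norm{\psi F}.
\]
The set $\D$ is absolutely convex, $\alpha_S$-invariant and total in $(M_S)_*$. Call a bounded set of functionals \emph{tight} if the distance of its elements to $r\D$ tends to zero uniformly as $r\to\infty$. Single points are tight. If $F_k$ is bounded in norm and $\norm{F_k}_\D\to0$, then $\norm{\psi F_k}\to0$ uniformly on every tight set.

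Call a bounded normal operator $G$ \emph{regular} if $\D G$ is tight. Then the operators $G(u)$, $u\in\R$, map any tight set into a common tight set. Regularity passes to sums and to limits in $\norm\cdot_\D$.

The map $Gx=\E(axb)$ is regular for $a,b\in M$. Indeed,
\begin{equation}\label{vector}
\psi(Gx)=\langle a^*\Omega,\,xcb\Omega\rangle\qquad(\psi\in\D),
\end{equation}
and $a^*\Omega$, $b\Omega$ can be approximated from $M'\Omega$. For $c'\in M'$, the functional $\langle\Omega,\cdot\,c'\Omega\rangle$ on $M_S$ lies in $\norm{c'}\D$, by compression of $c'$ to the vectors $\xi\otimes\Omega_E$. Formula \eqref{vector} also shows that $\Gamma(u,u')$ is continuous for $\norm\cdot_\D$.

\begin{lemma}\label{comparison}
Let $G$ be regular and $B(u)=G(u)$. Consider a sequence of parameters $(\lambda,\tau,\eps)$ along which $\eps\tau\to0$ and
\[
\Bigl\|\Phi(\tau)-1-\eps\int_0^\tau G(u)\,du\Bigr\|_\D=o(\eps\tau),\qquad
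\sup_{t\le\tau}\norm{\Phi(t)-1}_\D\to0 .
\]
Then $\sup_{\eps t\le s_0}\norm{W(t)-V_\eps(t)}_\D\to0$ for every $s_0$. The statement also holds with the operator norm throughout, and then neither $\omega_S$ nor regularity is needed.
\end{lemma}
\begin{proof}
Fix $t\le s_0/\eps$. Let $u^+=\min(t,\tau\lfloor u/\tau\rfloor+\tau)$. For $a\le t$ in $\tau\N\cup\{t\}$, put $Z(a)=W([a,t])-V_\eps([a,t])$. We have
\[
W([a,t])-1=\sum_j(\Phi(I_j)-1)W([\max I_j,t]),\quad
V_\eps([a,t])-1=\eps\int_a^tG(u)V_\eps([u,t])\,du.
\]
The sum has at most $s_0/(\eps\tau)$ complete intervals and one incomplete interval. Moreover $V_\eps([u,t])=V_\eps([u^+,t])+O(\eps\tau)$. Therefore
\[
Z(a)=\eps\int_a^tG(u)Z(u^+)\,du+E(a),
\]
where $\norm{E(a)}_\D\to0$ uniformly in $a$ and $t$. The operators $E(a)$ are uniformly bounded, because the other two terms are.

Iterate this identity $m$ times. The functionals $\psi G(u_1)\cdots G(u_k)$, with $\psi\in\D$ and $k<m$, form a tight set. So all terms containing $E$ tend to zero. The remaining term has norm at most $C(s_0\norm G)^m/m!$, and we let $m\to\infty$. For the last assertion, replace $\D$ by the unit ball of $(M_S)_*$.
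\end{proof}

\subsection{The regimes with $\lambda\tau\to0$}

We start with results that need no decay of correlations. If $\alpha_S$ has a faithful normal invariant state, then $\bar v=\lim_{t\to\infty}D_1(t)/t$ exists strongly and is $\alpha$-invariant. This follows from the mean ergodic theorem for $v\Omega$ and the density of $M'\Omega$.

\begin{theorem}\label{short}
In each of the following cases, convergence is locally uniform in $s$.
\begin{enumerate}
\item Let $\tau$ be fixed and $\lambda\to0$. Then $W(s/\lambda^2)$ converges for every $s$ if and only if
\[
G=\lim_{n\to\infty}\frac1{n\tau}\sum_{j<n}\alpha_S^{j\tau}L(\tau)\alpha_S^{-j\tau}
\]
exists, and the limit is $\e^{sG}$. This holds in all three topologies of Lemma \ref{averaging}.
\item Let $\tau\to0$ and $\lambda^2\tau\to0$. Suppose either that $t\mapsto[v_t,\cdot]$ is norm continuous, or that $\alpha_S$ has a faithful normal invariant state. Then $W(s/(\lambda^2\tau))$ converges for every $s$ if and only if $G=-\frac12(\E[v,\cdot]^2)^\natural$ exists, and the limit is $\e^{sG}$.
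\item Let $\tau\to\infty$ and $\lambda\tau\to0$. If $\alpha_S$ has a faithful normal invariant state, then $W(s/(\lambda^2\tau))\to\e^{sG}$ with $G=-\frac12\E[\bar v,\cdot]^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
In all three cases, $\Phi(t)=1+\lambda^2L(t)+O(\lambda^3\tau^3)$ in norm for $t\le\tau$.

(1) Take $B(u)=\tau^{-1}\alpha_S^{j\tau}L(\tau)\alpha_S^{-j\tau}$ on $I_j=[j\tau,(j+1)\tau)$. Then $\Phi(I_j)-V_{\lambda^2}(I_j)=O(\lambda^3)$. Telescoping gives $W(t)-V_{\lambda^2}(t)=O(\lambda)$ for $\lambda^2t\le s_0$. Apply Lemma \ref{averaging}.

(2) Put $G_0=-\frac12\Gamma(0,0)$, so that $G_0(u)=-\frac12\Gamma(u,u)$. The function $\Gamma$ is continuous in norm under the first assumption, and for $\norm\cdot_\D$ under the second. In the same sense, $L(\tau)-\tau\int_0^\tau G_0(u)\,du=o(\tau^2)$. Apply Lemmas \ref{comparison} and \ref{averaging} with $\eps=\lambda^2\tau$.

(3) We have $D_1(\tau)\Omega=\tau\bar v\Omega+o(\tau)$. An integration by parts then gives
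\[
D_2(\tau)^*\Omega=\int_0^\tau v_uD_1(u)\Omega\,du=\int_0^\tau u\,v_u\bar v\Omega\,du+o(\tau^2)=\tfrac12\tau^2\bar v^2\Omega+o(\tau^2).
\]
By \eqref{vector}, $\norm{L(\tau)-\tau^2G}_\D=o(\tau^2)$. Since $G(u)=G$, Lemma \ref{comparison} gives the result.
\end{proof}

Parts (1) and (2) contain the two limit theorems of \cite{V}. For a pure point Hamiltonian on a separable Hilbert space, Remark \ref{purepoint} shows that all three limits exist under (H1) alone.

\subsection{The regime $\tau\to\infty$}

Under (H2) we have $\sigma(t)^2=O(t)$. Thus the limit in Theorem \ref{short}(3) is trivial, and the relevant time scale is $s=\lambda^2t$. Put
\[
K=-\int_0^\infty\Gamma(0,u)\,du .
\]
This operator is bounded and normal. It is regular whenever $\omega_S$ is given, by the continuity of $\Gamma$. From now on, $V(I)$ is the time-ordered exponential of $\lambda^2K(u)$.

\begin{theorem}\label{main}
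Assume (H2), and let $\tau\to\infty$ in one of the following ways:
\begin{itemize}
\item[(a)] $\lambda\tau\to0$;
\item[(b)] $\lambda^2\tau\to0$, assuming also (KMS) and (H4);
\item[(c)] $\lambda\to0$, with $\tau=\infty$ allowed, assuming also (KMS) and (H$\infty$).
\end{itemize}
Then, for every $\rho\in(M_S)_*$ and $s_0>0$,
\begin{equation}\label{redfield}
\sup_{0\le t\le s_0/\lambda^2}\bigl\|\rho\bigl(\res^t-\e^{t(\delta_S+\lambda^2K)}\bigr)\bigr\|\longrightarrow0 .
\end{equation}
In case (a) this holds in operator norm. In each case, $\res^{s/\lambda^2}\alpha_S^{-s/\lambda^2}$ converges for every $s$ if and only if $K^\natural$ exists. The limit is then the completely positive semigroup $\e^{sK^\natural}$, locally uniformly in $s$.
\end{theorem}

The last two sentences follow from \eqref{redfield} and Lemma \ref{averaging}. So we only have to show that $W(t)-V(t)\to0$.

\begin{proof}[Proof of (a)]
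We have
\begin{equation}\label{LK}
\Bigl\|L(t)-\int_0^tK(u)\,du\Bigr\|\le\int_0^tdu\int_u^\infty\norm{\Gamma(0,u')}\,du'=o(t).
\end{equation}
For $t\le\tau$, the error in Proposition \ref{relative} is $O(\lambda\tau\cdot\lambda^2\tau)$. Apply the norm version of Lemma \ref{comparison} with $\eps=\lambda^2$.
\end{proof}

\subsection{The whole range $\lambda^2\tau\to0$}

In this subsection and the next we assume (KMS), so that $\omega$ is a $\beta$-KMS state for $\alpha$. Let $J$ be its modular conjugation. We use the notation
\[
a^\circ=Ja^*J\in M',\qquad\norm a_2=\norm{a\Omega},\qquad\norm a_4=\norm{a^*a}_2^{1/2}\ge\norm a_2,\qquad\eta_I=\lambda|I|^{1/2}.
\]
The facts we need about KMS states are in Appendix \ref{appendix}.

Let $I_-$ and $I_+$ be the left and right halves of $I$. Expanding $U(I)=U(I_-)U(I_+)$ gives
\[
R_3(I)=R_3(I_-)+U(I_-)R_3(I_+)+R_2(I_-)X_1(I_+)+R_1(I_-)X_2(I_+).
\]
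Let $\mathcal P_j$ be the partition of $[0,t]$ into $2^j$ equal intervals, and let $Z_I=U([0,\min I])$. By iteration,
\begin{equation}\label{sewing}
R_3(t)=\sum_{j<k}\sum_{I\in\mathcal P_j}Z_I\bigl(R_2(I_-)X_1(I_+)+R_1(I_-)X_2(I_+)\bigr)+\sum_{I\in\mathcal P_k}Z_IR_3(I).
\end{equation}
With $\eta=\lambda\sqrt t$, we have $\sum_{I\in\mathcal P_j}\eta_I^3=2^{-j/2}\eta^3$, which is summable in $j$.

\begin{proposition}\label{core}
Suppose that $\norm{D_2(t)}_2+\norm{D_2(t)^*}_2\le C_0t$ for all $t\ge0$. Then
\[
\norm{R_2(t)}_2+\norm{R_2(t)^*}_2\le C\lambda^2t\qquad\text{for all }\lambda>0,\ t\ge0,
\]
where $C$ depends only on $C_0$, $\beta$ and $\norm v$.
\end{proposition}
\begin{proof}
If $\lambda\ge1$ or $t\le1$, the bound holds in operator norm. So let $\lambda\le1$.

\emph{Step 1: reduction to an analytic interaction.} Let $f$ be the standard Gaussian density, and put
\[
w=\int f(u)v_u\,du,\qquad g=-\int f(u)\int_0^uv_{u'}\,du'\,du .
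\]
Then $v-w=\delta(g)$ and $\norm w,\norm g\le\norm v$. Indicating the interaction by a superscript, we compute
\[
\frac d{dt}\,U^v(t)(1-\ii\lambda g_t)U^w(t)^*=\lambda^2U^v(t)(v_tg_t-g_tw_t)U^w(t)^* .
\]
Hence $U^v(1-\ii\lambda g_t)-(1-\ii\lambda g)U^w$ has norm at most $2\lambda^2t\norm v^2$. This operator equals $R_2^v-R_2^w-\ii\lambda(R_1^vg_t-gR_1^w)$. Therefore
\[
\norm{R_2^v(t)-R_2^w(t)}\le4\lambda^2t\norm v^2 .
\]
Dividing by $\lambda^2$ and letting $\lambda\to0$ gives $\norm{D_2^v(t)-D_2^w(t)}\le4t\norm v^2$. So we may replace $v$ by $w$ in both the hypothesis and the conclusion.

Now $v_z$ is entire and $\norm{v_z}\le C$ for $|\operatorname{Im}z|\le|\beta|$. For $I=[t_1,t_2]$, the derivatives in $z$ of $\alpha^z(X_1(I))$ and $\alpha^z(U(I))$ are
\[
\ii\lambda(v_{t_2+z}-v_{t_1+z})\quad\text{and}\quad\ii\lambda\bigl(\alpha^z(U(I))v_{t_2+z}-v_{t_1+z}\alpha^z(U(I))\bigr).
\]
By Gr\"onwall's inequality, uniformly in $I$,
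\begin{equation}\label{slow}
\norm{\alpha^{\pm\ii\beta/2}(b)-b}\le C\lambda\qquad\text{for }b\in\{X_1(I),R_1(I),U(I),U(I)^*\}.
\end{equation}

\emph{Step 2: a H\"older inequality.} Let $a\in M$, $b\in\{X_1(I),R_1(I)\}$ and $z\in\{0,\ii\beta\}$. Let $Z=U(I')$ for any interval $I'$, possibly trivial. We claim that
\begin{equation}\label{holder}
\norm{aZ^*\alpha^z(b)}_2\le C\norm a_4(\norm b_4+\lambda).
\end{equation}
Put $c=\alpha^{z-\ii\beta/2}(b)$ and $d=\alpha^{-\ii\beta/2}(Z^*)$. By \eqref{analytic}, $\alpha^z(b)\Omega=c^\circ\Omega$ and $Z^*\Omega=d^\circ\Omega$. Hence $aZ^*\alpha^z(b)\Omega=c^\circ d^\circ a\Omega$. By \eqref{slow}, $\norm d\le C$, and replacing $c$ by $b$ costs at most $C\lambda\norm a_2$. Finally, $bb^*=b^*b$, so
\[
\norm{b^\circ d^\circ a\Omega}^2=\langle a^*a\Omega,\ (d^\circ)^*Jbb^*J\,Z^*\Omega\rangle\le\norm d\,\norm a_4^2\norm b_4^2 .
\]
This proves \eqref{holder}.

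\emph{Step 3: closing the estimate.} Fix $t_0>1$. Let $A\ge1$ be the least number such that
\[
\norm{R_2(I)}_2,\ \norm{R_2(I)^*}_2\le A\eta_I^2\qquad\text{whenever }|I|\le t_0 .
\]
It is finite by the operator norm bound. Unitarity gives $R_1^*R_1=-(R_2+R_2^*)$ and $X_1^*X_1=-(X_2+X_2^*)$. So, for $\frac12\le|I|\le t_0$,
\[
\norm{R_1(I)}_4+\lambda\le CA^{1/2}\eta_I,\qquad\norm{X_1(I)}_4+\lambda\le C\eta_I .
\]
Taking adjoints does not change these norms, since both operators are normal.

Let $1<t\le t_0$ and $a\in\{R_1(t),X_1(t)\}$. Choose $k$ with $2^{-k}t\in(\frac12,1]$, and pair \eqref{sewing} with $a$. In the first kind of term, the KMS condition moves $X_1(I_+)$ to the left. The Cauchy--Schwarz inequality and \eqref{holder} then give
\[
|\omega(a^*Z_IR_2(I_-)X_1(I_+))|\le\norm{a\,\alpha^{\ii\beta}(X_1(I_+))}_2\norm{R_2(I_-)}_2\le CA^{3/2}\eta\,\eta_I^3 .
\]
For the second kind, \eqref{holder} gives
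\[
|\omega(a^*Z_IR_1(I_-)X_2(I_+))|\le\norm{R_1(I_-)^*Z_I^*a}_2\norm{X_2(I_+)}_2\le CA\eta\,\eta_I^3 .
\]
The last sum in \eqref{sewing} has norm at most $C\lambda^3t\le C\eta^3$. Altogether, $|\omega(a^*R_3(t))|\le CA^{3/2}\eta^4$. Since $R_2=R_1-X_1=X_2+R_3$, we obtain
\[
\norm{R_2(t)}_2^2=\omega(R_2^*X_2)+\omega(R_1^*R_3)-\omega(X_1^*R_3)\le CA^{3/2}\eta^4 .
\]

The operators $\alpha^{-t}(X_n(t)^*)$ are the Dyson terms for the reversed flow and the interaction $-v$. This reversal changes $\beta$ to $-\beta$ and preserves $C_0$ and $A$. So the same bound holds for $R_2(t)^*$. Together with the case $t\le1$, this gives $A^2\le CA^{3/2}$. Hence $A\le C^2$, independently of $t_0$ and $\lambda$.
\end{proof}

The next estimate shows that the expansion parameter is $\lambda^2t$, however large $\lambda t$ is.

\begin{proposition}\label{onestep}
Assume (KMS) and (H4). If $\eta=\lambda\sqrt t\le1$, then
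\begin{gather}
|\langle\Omega,R_3(t)xc\,\Omega\rangle|\le C\eta^3\norm x\norm c\qquad(x\in M_S,\ c\in M'),\label{third}\\
\norm{\Phi(t)-1-\lambda^2L(t)}_\D\le C(\lambda^2t)^{3/2}.\label{step}
\end{gather}
\end{proposition}
\begin{proof}
By (H4) and $X_1^*X_1=-(X_2+X_2^*)$, for $j=1,2$,
\[
\norm{X_j(I)xc\,\Omega}\le\norm{\E(X_j(I)^*X_j(I))}^{1/2}\norm x\norm c\le C\eta_I^j\norm x\norm c .
\]
Proposition \ref{core} applies, and gives $\norm{R_j(I)^*}_2\le C\eta_I^j$ for $j=1,2$ and $I\subset[0,t]$.

By \eqref{central}, $\norm{yZ^*\Omega}\le\norm y_2+C\lambda\norm y$ for $y\in M$ and any $Z=U(I')$. Since $\lambda\norm{R_j(I)}\le2\norm v\eta_I^2$, we get $\norm{R_j(I)^*Z^*\Omega}\le C\eta_I^j$. Thus the term indexed by $I$ in the first sum of \eqref{sewing} contributes at most $C\eta_I^3\norm x\norm c$ to \eqref{third}. The last sum tends to zero in norm as $k\to\infty$. This proves \eqref{third}.

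Now apply $\psi\in\D$ to \eqref{error}. The first two terms are bounded by \eqref{third} and its complex conjugate. By \eqref{vector}, the other two are at most $\norm x\norm{R_2^*}_2(\norm{R_1^*}_2+\norm{X_1}_2)\le C\eta^3\norm x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By \eqref{step}, \eqref{LK} and $\norm{L(t)}\le Ct$, Lemma \ref{comparison} applies with $G=K$ and $\eps=\lambda^2$.
\end{proof}

Estimate \eqref{step} does not use (H2), so it also covers the finite systems of \cite{AJ}. Theorem \ref{short}(3) describes these when $\bar v\ne0$. The remaining case is as follows. A bar denotes the mean under $\alpha^t$.

\begin{corollary}
Suppose that $\dim M<\infty$ and $\bar v=0$. Write $v=\delta(g)$ with $g=g^*$, and put $h=\ii\,\E(\overline{gv})$. Then $h=h^*$, and $W(s/\lambda^2)\to\e^{\ii s[h,\cdot]}$ locally uniformly in $s$ as $\tau\to\infty$, $\lambda^2\tau\to0$.
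\end{corollary}
\begin{proof}
Here $D_1(t)=g_t-g$ is bounded and $D_2(t)=t\,\overline{gv}+O(1)$, so (H4) holds. The mean of $gv+vg=\delta(g^2)$ vanishes, so $h=h^*$. Thus $L(t)=\ii t[h,\cdot]+O(1)$, with $h$ invariant. Apply \eqref{step} and Lemma \ref{comparison}.
\end{proof}

\subsection{No relation between $\lambda$ and $\tau$}

Assume (KMS) and (H$\infty$). All intervals will lie in $[0,s_0/\lambda^2]$, and all error terms are uniform in them. We cannot sum the Dyson series uniformly in $\lambda$. We show instead that its partial sums $P_N=\sum_{n\le N}X_n$ approximate $U$ if $\lambda\to0$ first. The sign $\approx$ denotes equality up to an error $e$ with $\lim_{N\to\infty}\limsup_{\lambda\to0}\norm e=0$.

Put $\chi(t)=(\sum_i\norm{a_i})^2\max_{i,j}|C_{ij}(t)|$, which is even, and
\[
\kappa=\int_\R\chi,\qquad\gamma_n(I)=\frac{(2\sqrt\kappa\,\eta_I)^n}{\sqrt{n!}} .
\]
Let each $Y_j$ be $X_{n_j}(I_j)$ or its adjoint, with $n_j\ge0$ fixed. Let $x\in M_S$, $\norm x\le1$. Then, as $\lambda\to0$,
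\begin{equation}\label{moments}
\norm{\E(Y_1Y_2\,x\,Y_3Y_4)}\le\prod_{j=1}^4\gamma_{n_j}(I_j)+o(1).
\end{equation}
To see this, put $n=\sum n_j$. By (H$\infty$), up to a total error $o(1)$, the integrand is bounded by $\lambda^n\sum_\pi\prod\chi(t_l-t_k)$. This function is symmetric, so each simplex may be replaced by a cube with weight $1/n_j!$. Next, $\int_{I\times I'}\chi(t-t')\le\kappa|I|^{1/2}|I'|^{1/2}$. Finally, the number of pairings is at most $\sqrt{n!}\le2^n\prod\sqrt{n_j!}$.

In particular, products of two operators of the form $P_N(I)$ or $P_N(I)^*$ have $\norm\cdot_2$ at most $C+o(1)$, with $C$ independent of $N$.

\begin{lemma}\label{dyson}
$U(t)\Omega\approx P_N(t)\Omega$ and $U(t)^*\Omega\approx P_N(t)^*\Omega$.
\end{lemma}
\begin{proof}
For $P=P_N([t_1,t_2])$ we have $\delta(P)=\ii\lambda(P_{N-1}v_{t_2}-v_{t_1}P_{N-1})$. By Cauchy--Schwarz and \eqref{moments}, $\omega([P^*,\delta(P)])=O(\lambda)$. So \eqref{kms} gives
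\begin{equation}\label{Pcentral}
\norm{P\Omega-P^\circ\Omega}\to0 .
\end{equation}
By \eqref{Pcentral} and \eqref{central}, the second assertion of the lemma follows from the first.

Given $r>0$, let $p$ be the spectral projection of $PP^*$ for $[0,r^2]$, and put $c=JP^*pJ$. Since $\norm{P^*(1-p)\Omega}\le\norm{PP^*}_2/r$, we have
\begin{equation}\label{split}
P\Omega=c\,\Omega+\zeta,\qquad c\in M',\quad\norm c\le r,\quad\norm\zeta\le C/r+o(1).
\end{equation}

Unitarity gives $\sum_{k+l=n}X_k^*X_l=0$ for $n\ge1$. With \eqref{moments}, this yields $\norm{P_N\Omega}^2\approx1$. It therefore suffices to prove that $\langle U\Omega,(U-P_N)\Omega\rangle\approx0$.

Fix an integer $m\ge s_0$. Put $t_j=jt/m$, $I_j=[t_{j-1},t_j]$ and $I'_j=[t_j,t]$. Telescoping $U(t_j)P_N(I'_j)$ gives
\[
\langle U\Omega,(U-P_N)\Omega\rangle=\sum_{j=1}^m\bigl\langle U(I'_{j-1})\Omega,\ \bigl(U(I_j)P_N(I'_j)-P_N(I'_{j-1})\bigr)\Omega\bigr\rangle .
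\]
Since $P_N(I'_{j-1})=\sum_{k+l\le N}X_k(I_j)X_l(I'_j)$, the operator in parentheses equals
\[
R_3(I_j)P_N(I'_j)+\sum_{\substack{k\le2,\ l\le N\\k+l>N}}X_k(I_j)X_l(I'_j)-\sum_{\substack{k\ge3\\k+l\le N}}X_k(I_j)X_l(I'_j).
\]
By \eqref{moments}, the first sum contributes $\approx0$, and the second at most $Cm^{-3/2}+o(1)$.

For the remaining term, write $R=R_3(I_j)$, $P=P_N(I'_j)$ and $Z=U(I'_{j-1})$. As $R=U(I_j)-P_2(I_j)$, the vector $RP\Omega$ stays bounded. So \eqref{central} lets us replace $Z\Omega$ by $Z^\circ\Omega$ at a cost $o(1)$. By \eqref{split},
\[
|\langle Z^\circ\Omega,RP\Omega\rangle|\le|\langle\Omega,R\,(Z^\circ)^*c\,\Omega\rangle|+\norm{R^*}_2\norm\zeta\le\frac{Cr}{m^{3/2}}+\frac C{mr}+o(1).
\]
Here we used \eqref{third}, and $\norm{R^*}_2\le C/m$, which follows from Proposition \ref{core} and (H4). Take $r=m^{1/4}$ and sum over $j$. This gives
\[
\limsup_{N\to\infty}\limsup_{\lambda\to0}|\langle U\Omega,(U-P_N)\Omega\rangle|\le Cm^{-1/4},
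\]
and $m$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Put
\[
\Phi_n(t)x=\sum_{k+l=n}\E(X_kxX_l^*)=(\ii\lambda)^n\int_{0<t_1<\dots<t_n<t}\E[v_{t_1},[\dots[v_{t_n},x]\dots]] .
\]
By Lemma \ref{dyson}, \eqref{vector} and \eqref{moments}, we have $\norm{\Phi(t)-\sum_{n\le N}\Phi_n(t)}_\D\approx0$.

The limit of each $\Phi_n$ is found as in \cite{D}. Replace the correlation functions by sums over pairings, at a cost $o(1)$ in norm. For odd $n$ nothing remains. Let $n=2k$, and consider a pairing of the times that contains a pair $(i,j)$ with $j>i+1$. The region $t_j-t_i>r$ contributes at most $C_n\int_r^\infty\chi$. In the complementary region, $t_{i+1}\in[t_i,t_i+r]$, so the contribution is at most $C_n\lambda^2r$. Such pairings therefore vanish in the limit.

Only the pairing $(1,2)(3,4)\cdots$ is left. It has no crossing in any of the $2^n$ words of the nested commutator. With $u_{k+1}=t$, its contribution is
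\[
(-\lambda^2)^k\int_{0<u_1<\dots<u_k<t}\ \prod_{j=1}^k\Bigl(\int_{u_j}^{u_{j+1}}\Gamma(u_j,u')\,du'\Bigr)\,du .
\]
Extending the inner integrals to $+\infty$ costs at most $C_n(\lambda^2r+\int_r^\infty\chi)$, according to whether some gap $u_{j+1}-u_j$ is below $r$ or not. The result is the $k$-th term of $V(t)$. We have proved that
\begin{equation}\label{single}
\sup_{\lambda^2|I|\le s_0}\norm{\Phi(I)-V(I)}_\D\to0\qquad(\lambda\to0).
\end{equation}

Now take any sequence with $\lambda\to0$ and $\tau\to\infty$. By part (b) and passage to subsequences, we may assume that $\lambda^2\tau$ is bounded below. Then the sum
\[
W(t)-V(t)=\sum_jV([0,\min I_j])\bigl(\Phi(I_j)-V(I_j)\bigr)W([\max I_j,t])
\]
over the interaction intervals has a bounded number of terms. The functionals $\psi V(u)$, with $\psi\in\D$ and $\lambda^2u\le s_0$, form a tight set. This is because $K$ is regular and the series for $V$ converges uniformly. So \eqref{single} completes the proof.
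\end{proof}

\section{Asymptotic state}

In this section $\dim M_S<\infty$. Then (KMS) holds with a Gibbs state $\omega_S$, the average $K^\natural$ exists, and all our limits hold in norm. Asymptotic states of repeated interaction systems are $\tau$-periodic in general \cite{BJM}. They are determined by the limit of $T^n$.

\begin{theorem}\label{asymptotic}
Consider any case of Theorem \ref{main}, with $\lambda^2\tau$ bounded. Suppose that $\e^{sK^\natural}\to\Pi=\omega_\infty(\cdot)1$ as $s\to\infty$. Then, sufficiently far along the limit, there is a state $\omega_{\lambda,\tau}$ with $T^n\to\omega_{\lambda,\tau}(\cdot)1$ as $n\to\infty$. Moreover,
\[
\omega_{\lambda,\tau}\to\omega_\infty,\qquad\sup_{t\ge0}\bigl\|\res^t-\e^{\lambda^2tK^\natural}\alpha_S^t\bigr\|\to0 .
\]
If (H4) holds, then $\omega_\infty=\omega_S$.
\end{theorem}
\begin{proof}
Since $K^\natural$ commutes with $\alpha_S^t$, we have $\Pi\alpha_S^t=\alpha_S^t\Pi=\Pi$. Given $0<\theta<\frac12$, choose $s_1>0$ such that $\norm{\e^{sK^\natural}-\Pi}\le\theta$ for $s\ge s_1$. Put $n=\lceil s_1/(\lambda^2\tau)\rceil$. By Theorem \ref{main}, eventually
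\[
\norm{\res^t-\Pi}\le2\theta\qquad\text{for }n\tau\le t\le(n+1)\tau .
\]
This extends to all $t\ge n\tau$, because $\res^{t+\tau}=T\res^t$ and $T\Pi=\Pi$. The uniform convergence follows.

If $\psi(1)=0$, then $\psi\Pi=0$, so $\norm{\psi T^n}\le2\theta\norm\psi$. Thus $T^n$ is a strict contraction of the state space. Its unique fixed point $\omega_{\lambda,\tau}$ is fixed by $T$, attracts all states, and lies within $2\theta$ of $\omega_\infty$.

Finally, \eqref{central} gives $\norm{\omega_S\Phi(t)-\omega_S}\le C\lambda$ for all $t$. Apply \eqref{step} to $\omega_S\in\D$ with $\lambda^2t=\eta^2$ fixed, and let $t\to\infty$. By \eqref{LK}, $\eta^2\norm{\omega_SK^\natural}\le C\eta^3$. As $\eta$ is arbitrary, $\omega_SK^\natural=0$.
\end{proof}

\begin{remark}
The contraction argument also applies to the three cases of Theorem \ref{short}, since there $G$ commutes with $\alpha_S^\tau$. In the second regime it gives the existence and convergence of the asymptotic state without the meromorphic parametrizations of \cite{V}. In particular, $\lambda$ and $\tau$ may both tend to zero.
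\end{remark}

\section{Three concrete examples}\label{examples}

Let $M_S=\mathrm M_2(\C)$ with trivial dynamics, so that (KMS) holds. We write $e_{ij}$ for the matrix units, $\sigma_j$ for the Pauli matrices, and $\mu=f(\nu)\,d\nu$ for the standard Gaussian measure. In each example, $e_{12}$ is an eigenvector of both $T$ and $K$.

\begin{proposition}
Let $\beta\in\R$ and $c>0$. The conclusion \eqref{redfield} can fail:
\begin{enumerate}
\item under (H2) and (KMS), when $\tau\to\infty$ with $\lambda\tau=c$;
\item under (H2), (H4) and (KMS), when $\tau\to\infty$ with $\lambda^2\tau=c$;
\item under (H2) and (H4), when $\tau\to\infty$ with $\lambda^2\tau\to0$, if $\omega_E$ is only assumed to be a normal invariant state.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The chain element is a spin of random frequency. Take $M_E=L^\infty(\mu)\otimes\mathrm M_2(\C)$, with Hamiltonian $\nu\sigma_3$ and the Gibbs state in each fibre. Let $v=\sigma_3\otimes\sigma_1$. The two-point function is the Fourier transform of a Schwartz function, so (H2) holds. Multiplying the two spin rotations gives $Te_{12}=z\,e_{12}$, where
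\[
z=\omega_E\bigl(\e^{\ii\tau(\nu\sigma_3+\lambda\sigma_1)}\e^{-\ii\tau(\nu\sigma_3-\lambda\sigma_1)}\bigr)=1-2\lambda^2\int\frac{\sin^2(\tau\sqrt{\nu^2+\lambda^2})}{\nu^2+\lambda^2}\,d\mu(\nu).
\]
The term of order $\lambda^2$ and \eqref{LK} give $Ke_{12}=-2\pi f(0)e_{12}$. For $\lambda\tau=c$, however,
\[
\frac{1-z}{\lambda^2\tau}\to2f(0)\int_\R\frac{\sin^2\sqrt{u^2+c^2}}{u^2+c^2}\,du=\pi f(0)\int_{-1}^1\mathrm J_0\bigl(c\sqrt{1-y^2}\bigr)^2dy<2\pi f(0),
\]
where $\mathrm J_0$ is the Bessel function. The equality is Plancherel's theorem, applied to the mean of a plane wave over the unit sphere:
\[
\frac{\sin\sqrt{u^2+c^2}}{\sqrt{u^2+c^2}}=\frac12\int_{-1}^1\e^{\ii uy}\,\mathrm J_0\bigl(c\sqrt{1-y^2}\bigr)\,dy .
\]
So the limiting decay rate differs from that of $K$.

(2) Let $v=\sigma_3\otimes b$, where $b$ is a self-adjoint field of a free Fermi gas in equilibrium. Choose it with an integrable two-point function such that $\gamma=2\int_\R\omega_E(b\,\alpha_E^t(b))\,dt>0$. Then $Ke_{12}=-\gamma e_{12}$. By Theorem \ref{main}(c), $Te_{12}\to\e^{-c\gamma}e_{12}$ when $\lambda^2\tau=c$.

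Now let a fair coin decide whether each element interacts. That is, use $M_E\otimes\C^2$ and the interaction $v\otimes(1,0)$. This preserves (H2), (H4) and the KMS condition. It replaces $K$ by $K/2$ and $T$ by $(1+T)/2$. But $(1+\e^{-c\gamma})/2\ne\e^{-c\gamma/2}$.

(3) Let $M_E$ consist of all bounded operators on $\C\oplus L^2(\mu)\oplus L^2(\mu\otimes\mu)$. Take the Hamiltonian $H=0\oplus\nu\oplus(\nu+\nu')$ and the state given by $\xi_0=(1,0,0)$. Put
\[
\lambda_k=2^{-2^k},\qquad A_k=\{\lambda_k^3<|\nu|\le\lambda_k^{3/2},\ |\nu+\nu'|\le\lambda_k\}.
\]
These sets are disjoint. Let $m$ act on the third summand as multiplication by $-\sum_k1_{A_k}(\nu+\nu')/\lambda_k$, so that $\norm m\le1$. Define $\ell(z,\phi,\psi)=(0,z1,\phi\otimes1)$, $b=\ell+\ell^*+m$ and $v=e_{11}\otimes b$. Then
\[
b_ub_{u'}\xi_0=\bigl(\e^{-(u-u')^2/2},\ 0,\ \e^{\ii(u'\nu+u\nu')}\bigr).
\]
This gives (H2) and $Ke_{12}=-\sqrt{\pi/2}\,e_{12}$. It also gives (H4), by Plancherel's theorem and the boundedness of $f$.

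Fix $\lambda=\lambda_k$ and $w=\lambda^{3/2}$. The function $E=\nu+\nu'+\lambda m$ vanishes on $A_k$, and $|E|\ge|\nu+\nu'|/2$ where $|\nu|>w$. Define $\xi=(1,\phi,\psi)$ by
\[
\phi=-\frac\lambda\nu1_{\{|\nu|>w\}},\qquad
\psi=-\frac{\lambda\phi(\nu)}E1_{\{|\nu|>w,\ |\nu+\nu'|>w\}}-\frac{1_{A_k}}{\mu([-\nu-\lambda,-\nu+\lambda])}.
\]
We have $\norm\phi^2\le C\lambda^2/w$ and $\norm\psi^2\le C(\lambda^4/w^2+w/\lambda)$. Hence $\norm{\xi-\xi_0}\le C\lambda^{1/4}$. Since $\phi$ is odd,
\[
(H+\lambda b)\xi=\bigl(0,\ \lambda1_{\{|\nu|\le\lambda^3\}}+O(\lambda^2|\log\lambda|)\,\phi,\ \lambda\phi(\nu)1_{\{|\nu+\nu'|\le w\}}\bigr),
\]
which has norm $O(\lambda^2)$. For $\tau=\lambda^{-7/4}$ it follows that $\norm{(\e^{\ii\tau(H+\lambda b)}-1)\xi_0}\le C\lambda^{1/4}$.

Now $Te_{12}=z\,e_{12}$ with $z=\langle\xi_0,\e^{\ii\tau(H+\lambda b)}\xi_0\rangle$, so $1-|z|\le C\lambda^{1/2}$. As $\lambda^2\tau=\lambda^{1/4}$, we get $|z|^{\lfloor s/(\lambda^2\tau)\rfloor}\to1$. The limit predicted by \eqref{redfield} is $\e^{-s\sqrt{\pi/2}}$.
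\end{proof}

\begin{remark}
The third example concerns the KMS condition on the chain. We do not know whether hypothesis (KMS) on an infinite-dimensional small system can be dropped from Theorem \ref{main}(b) and (c). Nor do we know whether Theorem \ref{asymptotic} holds when $\lambda^2\tau\to\infty$.
\end{remark}

\appendix
\section{The KMS condition}\label{appendix}

We use the following standard facts; see \cite[Sections 2.5 and 5.3]{BR}. Let $\omega$ be a faithful normal $\beta$-KMS state, and define $\Lambda$ by $\e^{\ii t\Lambda}a\Omega=\alpha^t(a)\Omega$. The modular operator is $\Delta=\e^{-\beta\Lambda}$, and $a^\circ\Omega=Ja^*\Omega=\Delta^{1/2}a\Omega$. For $a\in M$ and entire $b$,
\begin{equation}\label{analytic}
b\Omega=\bigl(\alpha^{-\ii\beta/2}(b)\bigr)^\circ\Omega,\qquad\omega(ab)=\omega\bigl(\alpha^{-\ii\beta}(b)\,a\bigr).
\end{equation}
The next bounds are variants of the usual correlation inequalities for KMS states.

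\begin{lemma}
For $a$ in the domain of $\delta$,
\begin{equation}\label{kms}
\norm{a\Omega-a^\circ\Omega}\le\tfrac{|\beta|}2\norm{\delta(a)},\qquad
\norm{a\Omega-a^\circ\Omega}^2\le\tfrac{|\beta|}4\,|\omega([a^*,\delta(a)])| .
\end{equation}
In particular, for $Z=U(I)$ or $Z=U(I)^*$ and any interval $I$,
\begin{equation}\label{central}
\norm{Z\Omega-Z^\circ\Omega}\le|\beta|\lambda\norm v .
\end{equation}
\end{lemma}
\begin{proof}
From $|\tanh(y/4)|\le|y|/4$ we get
\[
|1-\e^{-y/2}|\le\tfrac{|y|}4(1+\e^{-y/2}),\qquad(1-\e^{-y/2})^2\le\tfrac y4(1-\e^{-y}).
\]
Apply the spectral theorem with $y=\beta\Lambda$. The first inequality gives the first bound, since $\delta(a)\Omega=\ii\Lambda a\Omega$ and $\norm{\Delta^{1/2}\delta(a)\Omega}=\norm{\delta(a)^*\Omega}$. The second gives the second bound, since
\[
\omega([a^*,\delta(a)])=\ii\int x(1-\e^{-\beta x})\,d\mu_a(x),
\]
where $\mu_a$ is the spectral measure of $\Lambda$ in $a\Omega$. Finally, $\delta(U)=\ii\lambda(Uv_{t_2}-v_{t_1}U)$ for $U=U([t_1,t_2])$, which gives \eqref{central}.
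\end{proof}

\end{document}
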